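\documentclass[11pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\newcommand{\ay}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Hom}{HOM}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Excision without linear sections]{Excision in periodic cyclic cohomology without linear sections}
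\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bivariant periodic cyclic cohomology satisfies excision for all pure extensions of algebras in a $\Q$-linear exact symmetric monoidal category, answering a question of Meyer. Purity cannot be omitted: excision fails for a square-zero Banach extension of the algebra of trace class operators.
\end{abstract}

\maketitle

\section{Introduction}

Two algebras $A$, $C$ over a field of characteristic zero have a $\Z/2$-graded bivariant periodic cyclic cohomology $HP^*(A,C)$. Cuntz and Quillen (\cite{cq}) proved that this theory satisfies excision: an extension
\begin{equation}\label{ext}
0\to I\to A\overset{\pi}\to Q\to 0
\end{equation}
gives rise to a six term exact sequence in each variable. Over a field, $\pi$ always has a linear section. For topological or bornological algebras the existence of a section is a hypothesis, and it is made in \cite{cu}, \cite{pusch} and \cite{entire}. Corti\~nas and Valqui (\cite{cv}, Thm.~8.1) proved excision for algebras and pro-algebras in a $\Q$-linear category with tensor product, assuming only that \eqref{ext} is locally split. Meyer (\cite{pure}) then showed that Wodzicki's excision theorem needs no more than \emph{purity}, that is, that \eqref{ext} stay exact after tensoring with any object. For the periodic theory he could treat only locally split extensions of pro- and ind-algebras, and he left open whether excision holds for all pure extensions in a $\Q$-linear symmetric monoidal category (\cite{pure}, \S7). In another direction, Land and Tamme (\cite{lt}) proved excision for all truncating invariants of connective ring spectra. This includes the derived form of $HP$ over a commutative $\Q$-algebra.

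Here we give an affirmative answer to Meyer's question (\ref{meyer}). It covers, for instance, all pure extensions of Fr\'echet algebras, and all extensions of algebras in a $\Q$-linear abelian category with exact tensor product, such as the representations of an affine group scheme over $\Q$.

The answer follows from a theorem with no exactness hypothesis at all. Let $\ay$ be any $\Q$-linear symmetric monoidal category, let $I\to A$ be an ideal, and let $A\dq I$ be the differential graded algebra with $A$ in degree $0$ and $I$ in degree $1$. Write $\xi A$ for the periodic cyclic complex of $A$, a supercomplex of pro-objects. We prove (\ref{main}) that
\[
\xi I\to\xi A\to\xi(A\dq I)
\]
is a cofibre sequence up to chain homotopy. The quotient $A/I$ need not exist; for example, $I$ may be a Schatten ideal in the bounded operators. Purity is used only to replace $A\dq I$ by $Q$. The theorem also has an integral form: in any additive symmetric monoidal category, the obstruction to excision in cyclic homology satisfies
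\begin{equation}\label{nS}
n!\,S^n=0:HC_{3n}\to HC_n .
\end{equation}
This gives the bound $3n+3$ for the boundary of a cyclic $n$-cocycle. For split extensions of complex algebras that bound is due to Puschnigg (\cite{pusch}, see also \cite{entire}), who showed it to be optimal.

One would like to drop purity too, at least for Banach algebras. We show that this is impossible (\ref{banach}). There is an extension of Banach algebras
\[
0\to I\to A\to\cL^1\to 0,\qquad I^2=0,
\]
where $\cL^1$ is the algebra of trace class operators, such that $HP^0(\cL^1)\to HP^0(A)$ is not onto. Thus both excision and Goodwillie's theorem on nilpotent extensions are false for Banach algebras in the absence of a section. The same example works for entire cyclic cohomology. An elementary example (\ref{primes}) shows that $\Q$-linearity cannot be dropped either, and that the primes dividing $n!$ are needed in \eqref{nS}. We do not determine whether $n!$ itself is the smallest possible factor.

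The strategy for the positive results is that of \cite{lt}: excision holds for a suitable differential graded quotient of $A$, and Goodwillie's argument (\cite{goo}) compares this quotient with the usual one. What we add is a way of carrying the outcome over to an arbitrary tensor category. We run the argument on ideals of free rings and, by acyclic models, turn it into universal homotopies with integer coefficients. The Banach algebra $A$ is built from the nonlinear map $v\mapsto v\log|v|$ of Kalton and Peck (\cite{kp}). Twisted Hilbert spaces have been used before to construct module extensions of the Schatten classes; see \cite{cab}.

Section \ref{cplx} contains a criterion for the periodic complex of a mixed complex to be contractible. In section \ref{alg} we introduce the complex that measures the failure of excision, and its universal model. Sections \ref{wod} and \ref{good} concern ordinary rings; they supply the differential graded quotient and the filtration that the criterion requires. The excision theorems are proved in section \ref{seccq}. The counterexamples are in section \ref{counter}; the one for Banach algebras uses nothing from the earlier sections except definitions.

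\section{Complexes}\label{cplx}

\subsection{Mixed complexes}
Let $\ay$ be an additive category. A \emph{mixed complex} in $\ay$ is a bounded below graded object $M$ with anticommuting square-zero operators $b$ and $B$ of degrees $-1$ and $1$. The words acyclic, contractible and quasi-isomorphism, applied to mixed complexes, refer to $b$. We put $M[1]_n=M_{n-1}$, and write $\Hom(M,N)$ for the mapping complex with respect to $b$.

Let $u$ be a variable of degree $-2$. As in \cite{jk}, consider the complex of $\Z[u]$-modules
\[
\cH(M,N)=\Hom(M,N)[[u]],\qquad f\mapsto[b+uB,f].
\]
An element of degree $r$ is a series $f=\sum_{j\ge0}u^jf_j$ with $f_j$ homogeneous of degree $r+2j$. We say that $f$ \emph{has values in degrees $>w$} if all components $M_n\to N_m$ of all the $f_j$ vanish for $m\le w$.

If $\Hom(M,N)$ is acyclic then so is $\cH(M,N)$, since a primitive of a cycle can be found one power of $u$ at a time. In particular, if $\ay$ is abelian and the $M_n$ are projective, then $\cH(M,-)$ preserves short exact sequences and quasi-isomorphisms.

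The cyclic complex of $M$ is $\B M_n=\bigoplus_{j\ge0}u^{-j}M_{n-2j}$, with boundary $b+uB$, where $uM=0$. Multiplication by $u$ is the periodicity operator $S$, and $\cH(M,N)$ maps to $\Hom(\B M,\B N)$. For an additive functor $T$ from $\ay$ to an abelian category we put $HC^T_n(M)=H_n(\B TM)$. Cohomology is included, since the target of $T$ may be the opposite of the category of abelian groups.

\subsection{Supercomplexes of pro-objects}
Following \cite{cv}, \S2.6, let $\xi M$ be the pro-object $\{\bigoplus_{n\le r}M_n\}_r$, graded by parity, with boundary $b+B$. A map of pro-objects $\xi M\to\xi N$ is a matrix of maps $M_n\to N_m$ with finitely many nonzero entries in each row $m$. When the cokernels exist, $\xi M$ is isomorphic to the tower $X^\infty M$ of the supercomplexes
\[
X^rM=M_r/bM_{r+1}\oplus\bigoplus_{n<r}M_n .
\]
Setting $u=1$ turns a homogeneous element of $\cH(M,N)$ into a map $\xi M\to\xi N$, compatibly with boundaries. Hence $\xi M$ is contractible whenever $M$ is.

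\subsection{Negligible complexes}
\begin{defi}
A mixed complex $M$ is \emph{negligible} if, for every $w\ge0$, the cycle $w!\,u^w\cdot1_M\in\cH(M,M)$ is homologous to one with values in degrees $>w$.
\end{defi}

Additive functors preserve negligible complexes.

\begin{lem}\label{negl}
Let $M$ be negligible.

\noindent i) The map $n!\,S^n:HC^T_{3n}(M)\to HC^T_n(M)$ is zero for all $T$ and all $n\ge0$.

\noindent ii) If $\ay$ is $\Q$-linear, then $\xi M$ is contractible.
\end{lem}
\begin{proof}
For i), take $w=n$ and note that $\B M_n$ involves only the $M_m$ with $m\le n$.

For ii), write $d=b+B$. Dividing by $w!$ and setting $u=1$, we obtain $1=f_w+[d,h_w]$ on $\xi M$, where $f_w$ is a chain map whose rows of index $\le w$ vanish. Put $g_0=1$. Given the chain map $g_i$, choose $w$ so large that the rows of $g_i$ of index $\le i$ have no nonzero entry in the columns of index $>w$. Put $g_{i+1}=g_if_w$ and $l_i=g_ih_w$. Then $g_i-g_{i+1}=[d,l_i]$. The rows of index $\le i$ vanish in $g_{i+1}$, and so also in $l_{i+1}$. Therefore $l=\sum_il_i$ has finite rows, and $[d,l]=1$.
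\end{proof}

\begin{defi}\label{wf}
A \emph{weight filtration} on a mixed complex $K$ in an abelian category is a filtration $K=F^1\supset F^2\supset\cdots$ by mixed subcomplexes such that, for each $w\ge1$,

\noindent i) $F^w$ vanishes in degrees $<w$, and

\noindent ii) $wu\cdot1$ is a boundary in $\cH(F^w/F^{w+1},F^w/F^{w+1})$.
\end{defi}

\begin{lem}\label{crit}
Let $\ay$ be abelian and let $M$ be a mixed complex of projective objects. If $M$ is connected by a zigzag of quasi-isomorphisms to a mixed complex $K$ with a weight filtration, then $M$ is negligible.
\end{lem}
\begin{proof}
Write $G(N)=H_*\cH(M,N)$. By \ref{wf} ii), $wu$ annihilates $G(F^w/F^{w+1})$. By the long exact sequence, $wu\,G(F^w)$ lies in the image of $G(F^{w+1})$. Hence $w!\,u^wG(K)$ lies in the image of $G(F^{w+1})$.

For a mixed complex $N$, let $N_{>w}$ be the mixed subcomplex which is $N_n$ in degrees $n>w+1$, $\ker b$ in degree $w+1$, and zero below. By \ref{wf} i) we have $F^{w+1}\subset K_{>w}$. So the condition
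\[
w!\,u^wG(N)\subset\operatorname{im}\bigl(G(N_{>w})\to G(N)\bigr)
\]
holds for $N=K$. It is invariant under quasi-isomorphisms, because $N\mapsto N_{>w}$ and $\cH(M,-)$ preserve them. Thus it holds for $N=M$, and we apply it to the class of $1_M$.
\end{proof}

\section{Algebras}\label{alg}

\subsection{Quasi-ideals}
By a \emph{tensor category} we mean an additive category $\ay$ with a symmetric monoidal product $\otimes$ that is additive in each variable. We write $k$ for its unit object. No kernels or cokernels are required. Algebras are associative and need not be unital; $\tilde R=R\oplus k$ is the unitalization of $R$.

The mixed complex $\Omega R$ has $\Omega^0R=R$ and
\[
\Omega^nR=\tilde R\otimes R^{\otimes n}=R^{\otimes n+1}\oplus R^{\otimes n}\qquad(n\ge1).
\]
It is the normalized Hochschild complex of $\tilde R$ with the summand $k$ in degree $0$ removed. Explicitly,
\begin{equation}\label{bB}
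b(x,y)=(bx+(1-\lambda)y,\,-b'y),\qquad B(x,y)=\Bigl(0,\sum_{i=0}^n\lambda^ix\Bigr).
\end{equation}
On the right, $b$ and $b'$ are the Hochschild and bar boundaries, and $\lambda$ acts on $R^{\otimes r}$ as $(-1)^{r-1}\rho$, where $\rho$ moves the last factor to the front.

A \emph{dg algebra} is an algebra in nonnegatively graded chain complexes. For such an $R$ we form $\Omega R$ in the category of chain complexes and totalize, so that the differential of $R$ becomes part of $b$. We abbreviate $\xi\Omega R$ to $\xi R$. In the $\Q$-linear case $HP^*(R,R')$ is the cohomology of the mapping supercomplex from $\xi R$ to $\xi R'$.

A \emph{quasi-ideal} (the term is from \cite{dr}) of an algebra $A$ is an $A$-bimodule $I$ with a bimodule map $\partial:I\to A$ such that the maps $I\otimes I\to I$ given by $\partial(x)y$ and $x\partial(y)$ agree. Their common value makes $I$ an algebra. An \emph{ideal} is a quasi-ideal with $\partial$ monic; every subbimodule of $A$ is one. The axioms say exactly that the complex $I\to A$, in degrees $1$ and $0$, is a dg algebra. We denote it by $A\dq I$. The identity of $I$ is also a quasi-ideal, and there is a commutative square
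\begin{equation}\label{sq}
\begin{CD}
I@>>>I\dq I\\
@VVV@VVV\\
A@>>>A\dq I.
\end{CD}
\end{equation}
The \emph{total complex} of a commutative square of dg algebras is that of the three term sequence obtained by applying $\Omega$, with the middle term left unshifted. We write $E(A,I)$ for the total complex of \eqref{sq}; as a graded object,
\[
E(A,I)=\Omega I[1]\oplus\Omega A\oplus\Omega(I\dq I)\oplus\Omega(A\dq I)[-1].
\]

\subsection{Models}\label{models}
Let $X=X_1\cdots X_p$ be a nonempty word in two letters $\mathsf a$ and $\mathsf i$. Let $A_X$ be the free nonunital ring on $x_1,\dots,x_p$, and $I_X$ the ideal generated by the $x_j$ with $X_j=\mathsf i$. Define a category $\cW$ with these words as objects. A morphism from $X$ to $Y=Y_1\cdots Y_q$ is a tuple $(m_1,\dots,m_q)$ of monomials of $A_X$ such that each $x_j$ occurs exactly once in $m_1\cdots m_q$, and $m_l\in I_X$ whenever $Y_l=\mathsf i$. Substitution of the $m_l$ for the generators gives a homomorphism of pairs $(A_Y,I_Y)\to(A_X,I_X)$, and defines the composition in $\cW$.

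Let $\cF$ be the abelian category of contravariant functors from $\cW$ to abelian groups. Let $\cU\subset\cF$ be the full subcategory of finite sums of the functors $\Z\cW(-,Y)$. By Yoneda's lemma its objects are projective, and its morphisms are matrices of integral combinations of morphisms of $\cW$.

A quasi-ideal $I\to A$ in a tensor category $\ay$ determines an additive functor
\[
\ev:\cU\to\ay .
\]
It sends a word to the corresponding tensor product of copies of $A$ and $I$. It sends $(m_1,\dots,m_q)$ to the map that permutes the factors and multiplies them as the monomials prescribe. To evaluate a monomial in $A$, we first apply $\partial$ to every factor $I$. To evaluate it in $I$, we apply $\partial$ to every factor $I$ but one. The identity $\partial(x)y=x\partial(y)$ shows that it does not matter which factor is spared. Compatibility with substitution follows from this and from the bimodule linearity of $\partial$.

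In the next two sections we construct functors $G(A,I)$ of a ring and an ideal by means of tensor products, sums, and kernels and images of natural multilinear maps. For such a functor, $G(A_X,I_X)$ is graded by the degrees in $x_1,\dots,x_p$. Its part of multidegree $(1,\dots,1)$ is a contravariant functor of $X$, and so an object of $\cF$, which we call the \emph{multilinear part} of $G$. Passing to the multilinear part preserves exact sequences. The multilinear part of the tensor product described by a word $Y$ is $\Z\cW(-,Y)$.

Each term of $E(A,I)$ is a finite sum of such tensor products, and $b$ and $B$ are integral combinations of morphisms of $\cW$. Thus the multilinear part of $E$ is a mixed complex $\mathbf E$ in $\cU$, and
\begin{equation}\label{evE}
\ev(\mathbf E)=E(A,I)
\end{equation}
for every quasi-ideal in every tensor category.

\begin{lem}\label{II}
The mixed complex $\Omega(I\dq I)$ is contractible.
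\end{lem}
\begin{proof}
If a dg ring $R$ is contractible as a complex, so are its positive tensor powers, and the filtration by form degree shows that $\Omega R$ is acyclic. Hence the multilinear part of $\Omega(I\dq I)$ is a bounded below acyclic complex of projectives in $\cF$. It is therefore contractible, and we apply $\ev$.
\end{proof}

\section{A theorem of Wodzicki type}\label{wod}

In this section $A$ is a ring whose additive group is free, and $I\subset A$ is an ideal. Consider the tensor algebra, over $\tilde A$, of the bimodule $\tilde A\otimes I$ placed in degree $1$. The bimodule map $a\otimes x\mapsto ax$ extends to a derivation $d$ of degree $-1$. We have $d^2=0$, since $d^2$ is a derivation vanishing on generators. This dg ring is the unitalization $\tilde D$ of a dg ring $D=D(A,I)$ with
\[
D_0=A,\qquad D_q=\tilde A\otimes I^{\otimes q}\quad(q\ge1),\qquad d=b'.
\]
On $D_q$, the ring $A$ acts from the left through the first factor and from the right through the last. We have $dD_1=I$, and $D(I,I)$ is contracted by $z\mapsto1\otimes z$.

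As a complex, $\tilde D$ is $\tilde A\otimes^L_{\tilde I}\Z$. It plays the role of the ring that Land and Tamme attach to a Milnor square, and the next proposition is a form of their main theorem (\cite{lt}) for Hochschild homology. We give a direct proof, in the manner of \cite{gg}.

\begin{prop}\label{hoch}
The total complex $E'(A,I)$ of the square
\[
\begin{CD}
I@>>>D(I,I)\\
@VVV@VVV\\
A@>>>D(A,I)
\end{CD}
\]
is acyclic.
\end{prop}
\begin{proof}
We must show that
\begin{equation}\label{cmp}
\Omega D(I,I)/\Omega I\to\Omega D(A,I)/\Omega A
\end{equation}
is a quasi-isomorphism. Filter both sides by the internal degree $q\ge1$; this removes $d$ from the boundary. For fixed $q$, filter the tensors $a_0\otimes\dots\otimes a_n$ by the number $p$ of entries of positive degree among $a_1,\dots,a_n$. Both filtrations are increasing and finite in each degree. The faces that preserve $p$ are those in which an entry of degree $0$ other than $a_0$ is multiplied with a neighbour.

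Put $\beta A=\bigoplus_{n\ge0}A^{\otimes n}[n]$. The graded piece of index $(q,p)$ on the right of \eqref{cmp} is, up to shifts and signs, the sum of the cyclic bar constructions
\begin{equation}\label{piece}
\tilde D_{q_0}\otimes\beta A\otimes D_{q_1}\otimes\beta A\otimes\dots\otimes D_{q_p}\otimes\beta A .
\end{equation}
The sum is over $q_0+\dots+q_p=q$ with $q_0\ge0$ and $q_1,\dots,q_p\ge1$, and the last factor $\beta A$ acts on $\tilde D_{q_0}$ from the left.

For a complex $V$ of right $A$-modules, let $L(V)=V\otimes\beta A\otimes\tilde A$ be the bar resolution. Its augmentation $L(V)\to V$ is a natural homotopy equivalence of complexes of abelian groups. Substitute $D_{q_i}=\tilde A\otimes I^{\otimes q_i}$ in \eqref{piece}. If $q_0\ge1$, moving the first factor $\tilde A$ to the end identifies \eqref{piece} with
\[
L(I^{\otimes q_0})\otimes\dots\otimes L(I^{\otimes q_p}).
\]
If $q_0=0$, then $p\ge1$, and moving the first three factors $\tilde A\otimes\beta A\otimes\tilde A$ to the end identifies it with
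\[
L(I^{\otimes q_1})\otimes\dots\otimes L(I^{\otimes q_{p-1}})\otimes L(L(I^{\otimes q_p})).
\]
In both cases the augmentations give a homotopy equivalence with $I^{\otimes q}$, natural in the pair $(A,I)$. The map of pairs $(I,I)\to(A,I)$ is the identity on $I^{\otimes q}$. So \eqref{cmp} is a quasi-isomorphism on every graded piece.
\end{proof}

\section{Goodwillie's theorem}\label{good}

We need Goodwillie's theorem for dg rings (\cite{goo}) in a natural and integral form. It rests on Rinehart's homotopy formula (\cite{lod}, 4.1.8). For a derivation $\delta$ of an algebra, there are natural operators $e_\delta$ and $e'_\delta$ of degrees $-1$ and $1$ on the normalized Hochschild complex such that
\begin{equation}\label{cartan}
[b,e_\delta]=0,\qquad[B,e_\delta]+[b,e'_\delta]=L_\delta,\qquad[B,e'_\delta]=0 .
\end{equation}
Here $L_\delta$ is the sum of the maps that apply $\delta$ to one tensor factor. The operators are built from $\delta$, the product, the unit and cyclic permutations, and the identities are formal. Thus they hold for a dg ring and a derivation that is a chain map of degree $0$. After totalization, $e_\delta$ and $e'_\delta$ anticommute with the internal differential, so \eqref{cartan} holds for the total $b$.

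\begin{prop}\label{gw}
Let $R$ be a dg ring whose terms are free abelian groups, and let $K(R)$ be the kernel of the surjection $\Omega R\to\Omega(R_0\dq dR_1)$. Then $K(R)$ has a weight filtration. The filtration and the homotopies of \ref{wf} ii) are natural in $R$.
\end{prop}
\begin{proof}
Let $Z_n\subset R_n$ be the cycles. Let $F^wR$ be $R_n$ in degrees $n>w$, $Z_w$ in degree $w$, and zero below. This is a multiplicative filtration by subcomplexes, with $F^0R=R$ and $R/F^1R=R_0\dq dR_1$. The groups $R_n/Z_n\subset R_{n-1}$ are free, so the filtration splits in each degree.

Give $\Omega R$ the tensor product filtration, with the adjoined unit in filtration $0$. Because of the splitting, $F^1\Omega R=K(R)$, and $F^w\Omega R/F^{w+1}\Omega R$ is the part of weight $w$ in $\Omega(\gr R)$. Condition i) of \ref{wf} holds for $F^w\Omega R$ because it holds for $F^wR$. Let $\delta$ be the derivation of $\gr R$ that multiplies by $w$ in weight $w$. The operators in \eqref{cartan} preserve weight, and in weight $w$ they satisfy
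\[
[b+uB,\;e_\delta+ue'_\delta]=uL_\delta=wu .
\]
This is condition ii).
\end{proof}

\section{Cuntz-Quillen theorem}\label{seccq}

\begin{thm}\label{main}
Let $I\to A$ be a quasi-ideal in a tensor category $\ay$.

\noindent i) The mixed complex $E(A,I)$ is negligible.

\noindent ii) If $\ay$ is $\Q$-linear, then $\xi E(A,I)$ is contractible, and there is a distinguished triangle
\[
\xi I\to\xi A\to\xi(A\dq I)\to\xi I[1]
\]
in the homotopy category of supercomplexes of pro-objects of $\ay$. In particular there are six term exact sequences for $HP^*(-,C)$ and $HP^*(C,-)$, for every algebra $C$.
\end{thm}
\begin{proof}
First let $(A,I)$ be as in section \ref{wod}, and put $K(A,I)=K(D(A,I))$. Since $dD_1=I$, the complex $K(A,I)$ is the kernel of $\Omega D(A,I)\to\Omega(A\dq I)$. So there is a natural exact sequence of mixed complexes
\[
0\to J[-1]\to E'(A,I)\to E(A,I)\to0,
\]
where $J=\cone(K(I,I)\to K(A,I))$. The middle term is acyclic by \ref{hoch}. The complex $K(I,I)$ is acyclic as well, because $D(I,I)$ and $I\dq I$ are contractible (see the proof of \ref{II}). We obtain natural quasi-isomorphisms
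\[
E(A,I)\longleftarrow\cone\bigl(J[-1]\to E'(A,I)\bigr)\longrightarrow J\longleftarrow K(A,I).
\]
By \ref{gw}, the last complex has a natural weight filtration.

Now take $(A,I)=(A_X,I_X)$ and pass to multilinear parts. All the maps, subcomplexes and homotopies above respect multidegrees. Hence $\mathbf E$ is connected by quasi-isomorphisms in $\cF$ to a mixed complex with a weight filtration. By \ref{crit}, $\mathbf E$ is negligible in $\cF$, and so in the full subcategory $\cU$. Part i) follows from \eqref{evE}.

In the $\Q$-linear case $\xi E(A,I)$ is contractible by \ref{negl}. This says that
\[
\cone\bigl(\xi I\to\xi A\oplus\xi(I\dq I)\bigr)\to\xi(A\dq I)
\]
is a homotopy equivalence. Since $\xi(I\dq I)$ is contractible by \ref{II}, part ii) follows.
\end{proof}

\begin{defi}
Let $I\to A$ be an ideal and $\pi:A\to Q$ a homomorphism that vanishes on $I$. Write $E(\pi)$ for the total complex of $\Omega I\to\Omega A\to\Omega Q$, with $\Omega A$ unshifted. Let $T$ be an additive functor from $\ay$ to an abelian category. We call $I\to A\to Q$ a \emph{$T$-pure extension} if
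\[
0\to T(V\otimes I)\to T(V\otimes A)\to T(V\otimes Q)\to0
\]
is exact for every $V\in\ay$.
\end{defi}

The objects $HC^T_*(E(\pi))$ are the obstruction to excision in cyclic homology, and $\xi E(\pi)$ is the obstruction in the periodic theory. The maps $A\dq I\to Q$ and $I\dq I\to0$ induce $E(A,I)\to E(\pi)$. Let $P$ be the cone of this map.

\begin{thm}\label{pure}
Let $I\to A\to Q$ be a $T$-pure extension in a tensor category $\ay$.

\noindent i) The mixed complex $TP$ is acyclic.

\noindent ii) The map $n!\,S^n:HC^T_{3n}(E(\pi))\to HC^T_n(E(\pi))$ is zero for all $n\ge0$.

\noindent iii) If $\ay$ is $\Q$-linear, then $\xi E(\pi)\to\xi P$ is a homotopy equivalence.
\end{thm}
\begin{proof}
If $V$ is a bounded complex in $\ay$, then $T(V\otimes(A\dq I))\to T(V\otimes Q)$ is a quasi-isomorphism, since its cone is the total complex of a bounded double complex with exact rows. Replacing one factor at a time, we see that $T((A\dq I)^{\otimes n})\to T(Q^{\otimes n})$ is a quasi-isomorphism. The filtration by form degree now gives the same for $T\Omega(A\dq I)\to T\Omega Q$. Together with \ref{II}, this proves i).

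By i), $HC^T_*(E(A,I))\to HC^T_*(E(\pi))$ is an isomorphism compatible with $S$. So ii) follows from \ref{main} and \ref{negl}. Finally, the map in iii) is split injective on the underlying graded pro-objects, and its cokernel $\xi E(A,I)[1]$ is contractible.
\end{proof}

Suppose that $\ay$ is also an exact category. An extension of algebras \eqref{ext} is \emph{pure} if it is a conflation and remains one after tensoring with any object.

\begin{coro}\label{meyer}
Let $\ay$ be an idempotent complete, $\Q$-linear tensor category with an exact structure, and let \eqref{ext} be a pure extension of algebras in $\ay$. Then $\xi E(\pi)$ is homotopy equivalent to a tower of acyclic supercomplexes.

Consequently, let $\mathcal D$ be any Verdier quotient of the homotopy category of supercomplexes of pro-objects in which such towers vanish, and put $\HP^n(R,R')=\hom_{\mathcal D}(\xi R,\xi R'[n])$. For every algebra $C$ there are exact sequences, periodic in $n\in\Z/2$,
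\begin{gather*}
\HP^n(Q,C)\to\HP^n(A,C)\to\HP^n(I,C)\to\HP^{n+1}(Q,C)\to\cdots\\
\HP^n(C,I)\to\HP^n(C,A)\to\HP^n(C,Q)\to\HP^{n+1}(C,I)\to\cdots
\end{gather*}
\end{coro}
\begin{proof}
Let $T$ be the Gabriel--Quillen embedding of $\ay$ into an abelian category, in a larger universe if necessary. It is fully faithful and exact, it reflects exactness, and its image is closed under extensions and kernels of epimorphisms (\cite{bu}, Thm.~A.1). By \ref{pure}, $TP$ is acyclic. As $P$ is bounded below, the objects $P_r/bP_{r+1}\cong bP_r$ lie in $\ay$, and $\xi P\cong X^\infty P$.

The map $X^rP\to X^{r-1}P$ is a deflation in each degree, and its kernel is the contractible supercomplex $P_r/bP_{r+1}\overset{\cong}\to bP_r$. By induction, each $X^rP$ is acyclic. The first assertion now follows from \ref{pure} iii). It implies that $\cone(\xi I\to\xi A)\to\xi Q$ is invertible in $\mathcal D$, which gives the sequences.
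\end{proof}

For Fr\'echet algebras we use the completed projective tensor product. The continuous theories $HP_*(A)$ and $HP^*(A)$ are the homology of $\prod_n\Omega^nA$ and of its topological dual.

\begin{coro}\label{frechet}
A pure extension of Fr\'echet algebras induces six term exact sequences in $HP_*$ and in $HP^*$.
\end{coro}
\begin{proof}
Passing to inverse limits, we get a continuous homotopy equivalence between $\prod_nE(\pi)_n$ and $\lim_rX^rP$. The latter is exact, being the limit of a tower of exact supercomplexes with surjective maps. The dual of an exact complex of Fr\'echet spaces is exact, by the open mapping and Hahn--Banach theorems.
\end{proof}

\begin{rem}
Theorem \ref{pure} contains the main theorem of \cite{cv}. In the terminology of that paper, a cof-ideal gives a $T$-pure extension for $T=\hom(-,V)$ and every relatively injective $V$. So $P$ is weakly contractible, and then so is $\xi P$ (\cite{cv}, 2.6.1). By \ref{pure} iii) and \cite{cv}, 4.2.3, the map $X^\infty I\to X^\infty(I:A)$ is a weak equivalence. This argument does not use the standing assumption of \cite{cv} that the cofibrations of $\ay$ split. Under that assumption, cofibrations of pro-objects are levelwise split up to isomorphism (\cite{cv}, 2.2.4), and so are preserved by $\otimes$. The same argument then applies in pro-$\ay$, and gives \cite{cv}, Thm.~8.1, by way of \cite{cv}, 2.6.2.
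\end{rem}

\begin{rem}\label{dim}
Take $T=\hom(-,V)$ in \ref{pure}, and let $\phi\in HC^n(I)$ be a cyclic cohomology class with coefficients in $V$. The obstruction to lifting $\phi$ to the relative cohomology of $A\to Q$ lies in $HC^{n+1}(E(\pi))$. Hence $(n+1)!\,S^{n+1}\phi$ lifts, and it has a boundary in $HC^{3n+3}(Q)$. This is the estimate of \cite{pusch} and \cite{entire}, now without a section and with a bound on the denominators.
\end{rem}

\section{Counterexamples}\label{counter}

\subsection{Denominators}
Let $A$ be the ring with basis $x,a,y$ in which $xa=y$ and all other products of basis elements vanish. Put $I=\Z x\oplus\Z y$ and $Q=A/I$. This extension splits. Replacing $\Z$ by $k$, we regard it as an extension in any tensor category $\ay$.

\begin{prop}\label{primes}
If $\xi E(\pi)$ is contractible for this extension, then $\ay$ is $\Q$-linear. Over $\mathbb F_p$, the map $S^j:HC_{p+2j}(E(\pi))\to HC_p(E(\pi))$ is nonzero for every $j$.
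\end{prop}
\begin{proof}
Work over $\Z$ first. Concatenating the entries of a tensor, with $y=xa$, decomposes $E(\pi)$ according to cyclic words in $x$ and $a$. Let $p$ be a prime and consider the summand of the word $(xa)^p$. The complex $\Omega Q$ does not contribute to it.

The contribution of $\Omega A$ is an extension of summands of the Hochschild and bar complexes. In each of these, the tensors with concatenation $(xa)^p$ span a subcomplex, and those with concatenation $a(xa)^{p-1}x$ span the quotient. On all four pieces the boundary is $\pm b'$. Up to shift, each piece is a tensor product of at least one copy of the complex $x\otimes a\mapsto y$. So the contribution of $\Omega A$ is contractible.

The contribution of $\Omega I[1]$ has basis $y^{\otimes p}$, in degree $p$, and $1\otimes y^{\otimes p}$, in degree $p+1$. By \eqref{bB}, up to sign, $(b,B)$ is $(0,p)$ if $p$ is odd and $(2,0)$ if $p=2$. Over $\mathbb F_p$ both operators vanish, which gives the second assertion. In general $\xi E(\pi)$ has a summand homotopy equivalent to $p:k\to k$. If it is contractible, then $p$ is invertible on $k$, and so on every object.
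\end{proof}

By \ref{pure} ii), over $\mathbb F_p$ the map $S^n$ into $HC_n(E(\pi))$ vanishes for every extension when $n<p$. Thus this range is sharp.

\subsection{Banach algebras}
An \emph{entire} cochain on a Banach algebra $A$ is a family of functionals $\psi_n\in(\Omega^nA)^*$ such that $\sum_n\lfloor n/2\rfloor!\,\|\psi_n\|\,s^n<\infty$ for all $s>0$. These cochains compute the entire cyclic cohomology $HE^*(A)$, which satisfies excision for extensions with a bounded linear section (\cite{pusch}, \cite{entire}). The finitely supported families compute $HP^*(A)$.

\begin{thm}\label{banach}
There are an extension of Banach algebras
\[
0\to I\to A\overset\pi\to\cL^1\to0
\]
with $I^2=0$, and a continuous trace $\tau$ on $A$, with the following properties.

\noindent i) $HP_*(I)$, $HP^*(I)$ and $HE^*(I)$ vanish.

\noindent ii) The class of $\tau$ is not in the image of $HP^0(\cL^1)\to HP^0(A)$, nor in that of $HE^0(\cL^1)\to HE^0(A)$.

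\noindent iii) The map $HP_*(A)\to HP_*(\cL^1)$ is not an isomorphism.

\noindent In particular, excision fails for $HP_*$, $HP^*$ and $HE^*$.
\end{thm}

We first construct $A$. Let $\Lambda=\C[t]/(t^2)$, with the norm $|\alpha+\beta t|=|\alpha|+|\beta|$. For each finitely supported unit vector $v\in\ell^2$, define a column $x_v$ and a row $y_v$ over $\Lambda$ by
\[
(x_v)_i=v_i(1+t\log|v_i|),\qquad(y_v)_i=\bar v_i(1-t\log|v_i|),
\]
both being $0$ when $v_i=0$. Then
\[
y_{v'}x_v=\sum_i\bar v'_iv_i+t\sum_{v_iv'_i\ne0}\bar v'_iv_i\log\frac{|v_i|}{|v'_i|}.
\]
The inequality $|s|\le|\sinh s|$ gives $\alpha\beta\,|\log(\alpha/\beta)|\le(\alpha^2+\beta^2)/2$ for $\alpha,\beta>0$. Therefore
\begin{equation}\label{kpineq}
|y_{v'}x_v|\le2 .
\end{equation}

Let $X$, $Y$ and $A_0$ be the $\Lambda$-modules of finitely supported columns, rows and matrices. They are generated by the $x_v$, the $y_v$ and the $x_vy_{v'}$, respectively, as one sees by using standard basis vectors. On each of them take the seminorm given by the infimum of $\sum_j|c_j|$ over all ways of writing an element as a finite combination of generators with coefficients $c_j\in\Lambda$. Multiplication by $t$ and the product $X\times Y\to A_0$ are contractive. By \eqref{kpineq},
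\[
\|aa'\|\le2\|a\|\,\|a'\|,\qquad|\Tr a|\le2\|a\|\qquad(a,a'\in A_0).
\]
So the Hausdorff completion $A$ of $A_0$ is a Banach algebra, for the equivalent norm $2\|\cdot\|$. We keep $\|\cdot\|$ for the estimates. The coefficient of $t$ in $\Tr a$ extends to a continuous trace $\tau$ on $A$.

Let $I$ be the closure of $tA_0$. It is an ideal with $I^2=0$. The quotient $A/I$ is the completion of the finite complex matrices for the quotient seminorm. This seminorm is the infimum of $\sum_j|c_j|$ over the decompositions $\sum_jc_jv_j{v'_j}^{*}$ with unit vectors $v_j,v'_j$, which is the trace norm. Thus $A/I=\cL^1$.

The point of the construction is that, on suitable tensors, $t$ can be moved across a tensor sign at arbitrarily small cost, although all tensor products are over $\C$. Let $m\ge2$, $N=m^2$ and $\epsilon=8/\log m$. In terms of the matrix units $e_{ij}$, put
\[
\omega_n=N^{-n-1}\sum_{i_0,\dots,i_n=1}^N te_{i_0i_1}\otimes e_{i_1i_2}\otimes\dots\otimes e_{i_ni_0}\in A^{\otimes n+1}.
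\]

\begin{lem}\label{omega}
We have $\tau(\omega_0)=1$ and $\|\omega_n\|\le1$. For $n\ge1$, each of the $n+1$ Hochschild faces sends $\omega_n$ to $\omega_{n-1}$, and
\[
\|\rho\,\omega_n-\omega_n\|\le\epsilon .
\]
\end{lem}
\begin{proof}
The assertions about $\tau$ and the faces follow from $\Tr e_{ii}=1$ and $\sum_{l=1}^Ne_{il}e_{lj}=Ne_{ij}$. For the estimates, give $Y\otimes_\C X$ the projective seminorm and consider
\[
r=\frac1N\sum_vv^*\otimes v\in Y\otimes_\C X ,
\]
where $v$ runs over an orthonormal basis of $\C^N$. The element $r$ does not depend on the basis. Write $t'=t\otimes1$, $t''=1\otimes t$ and $\ell=\frac12\log m$.

For $s=0,1,2$, choose an orthonormal basis in which each vector has $m^s$ nonzero entries, all of modulus $m^{-s/2}$. Fourier bases on blocks of $m^s$ coordinates will do. For its vectors, $y_v=(1+s\ell t)v^*$ and $x_v=(1-s\ell t)v$. So
\[
r_s:=\frac1N\sum_vy_v\otimes x_v=r+s\ell(t'-t'')r-s^2\ell^2t't''r
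\]
has seminorm at most $1$. Now $r_0=r$ and
\[
4r_1-r_2-3r_0=2\ell(t'-t'')r .
\]
Hence $\|r\|\le1$ and $\|(t'-t'')r\|\le4/\ell=\epsilon$.

The map $\Theta:(Y\otimes X)^{\otimes n+1}\to A^{\otimes n+1}$ given by
\[
(y_0\otimes x_1)\otimes(y_1\otimes x_2)\otimes\dots\otimes(y_n\otimes x_0)\mapsto x_0y_0\otimes x_1y_1\otimes\dots\otimes x_ny_n
\]
is contractive. Computing $r$ in the standard basis, we find $\omega_n=\Theta(t'r\otimes r^{\otimes n})$. The tensor $\rho\,\omega_n$ is given by the same sum as $\omega_n$, with $t$ in the second factor instead of the first. So $\rho\,\omega_n=\Theta(t''r\otimes r^{\otimes n})$ for $n\ge1$, and both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Since $I^2=0$, the formulas \eqref{bB} show that $\xi I$ is the product, over $n\ge1$, of the supercomplexes $I^{\otimes n}\rightleftarrows I^{\otimes n}$ with maps $1-\lambda$ and $\sum_{j<n}\lambda^j$. These are contracted by the maps $\frac1n$ and $-\frac1n\sum_{j<n}j\lambda^j$, whose norms are at most $n$. This proves i).

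For ii), we substitute the $\omega_n$ into the usual formula for the Chern character of an idempotent. Put $\gamma_n=(-1)^n(2n)!/n!$ and
\[
c_0=\omega_0,\qquad c_{2n}=\gamma_n\bigl(\omega_{2n},-\tfrac12\omega_{2n-1}\bigr)\in\Omega^{2n}A\quad(n\ge1).
\]
By \ref{omega}, $b\omega_{2n}=\omega_{2n-1}$ and $b'\omega_{2n-1}=\omega_{2n-2}$. Using \eqref{bB} and the relation $\gamma_n/2=-(2n-1)\gamma_{n-1}$, we obtain
\[
bc_{2n}+Bc_{2n-2}=\Bigl(\frac{\gamma_n}2(1-\rho)\omega_{2n-1},\;\gamma_{n-1}\sum_{j=0}^{2n-2}(\rho^j-1)\omega_{2n-2}\Bigr).
\]
By \ref{omega} again, $(\rho^j-1)\omega_{2n-2}$ has norm at most $j\epsilon$. Therefore
\begin{equation}\label{small}
\|bc_{2n}+Bc_{2n-2}\|\le n|\gamma_n|\,\epsilon\le n\,4^nn!\,\epsilon .
\end{equation}

Suppose that $\tau=\phi\circ\Omega\pi+\psi\circ(b+B)$, where $\phi$ is an even entire cochain on $\cL^1$ and $\psi$ is an odd entire cochain on $A$. This includes the case of finitely supported cochains. Evaluate both sides on $c=(c_{2n})_n$; the series involved converge absolutely, because $\|\omega_n\|\le1$. The first factor of every term of $\omega_n$ lies in $I$, so $\Omega\pi(c)=0$. Hence, by \eqref{small},
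\[
1=\tau(c_0)=\sum_{n\ge1}\psi_{2n-1}(bc_{2n}+Bc_{2n-2})\le\frac8{\log m}\sum_{n\ge1}n\,4^nn!\,\|\psi_{2n-1}\| .
\]
The last sum is finite and independent of $m$. Letting $m\to\infty$ gives a contradiction, which proves ii).

If the map in iii) were an isomorphism, the cone of $\prod_n\Omega^nA\to\prod_n\Omega^n\cL^1$ would be an exact complex of Fr\'echet spaces. Its dual would then be exact, so $HP^*(\cL^1)\to HP^*(A)$ would be an isomorphism, contrary to ii).
\end{proof}

\begin{rem}
Theorem \ref{main} does apply to this extension, and shows that $\xi A\to\xi(A\dq I)$ is a homotopy equivalence. The failure of excision therefore lies entirely in the passage from $A\dq I$ to $\cL^1$, which is the one step where purity was used.
\end{rem}

\end{document}
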